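\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Large families of coincidence free maps between surfaces.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

{\bf Abstract.} We determine asymptotically the largest number of continuous maps of positive degree, from a closed surface of genus $g$ to a closed surface of genus $h\ge 2$, whose graphs are pairwise disjoint. This number is $2gh+O(h^2\log g)$. In particular the bound of order $gh$, obtained by Chen and Salter for holomorphic maps, is of the right order for continuous maps, and no bound linear in $g$ holds uniformly in $h$. For holomorphic maps we lower their bound from $4gh$ to $gh$.\\

{\em 2020 Mathematics Subject Classification.} {\footnotesize Primary: 55M20. Secondary: 20F36, 57K20, 30F10}\\
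{\em Key words and phrases.} {\footnotesize Coincidences, configuration spaces, surface braid groups, Dehn twists, commutator length}

\section{Introduction}

Let $X$ and $Y$ be closed oriented surfaces of genus $g\ge 2$ and $h\ge 2$. How many maps $X\to Y$ of positive degree can there be, if no two of them agree at any point?

The obvious examples come from a finite group acting freely on $Y$, and they have at most $h-1$ elements. Catanese and Rollenske [CR] did better with a set of automorphisms that is not a group, and reached $3(h-1)$. In the other direction, Chen and Salter [CS, Theorem 6.3] proved that a family of holomorphic maps without coincidences has at most $4gh$ elements. In [CS, \S 6.2] they raise the problem of finding the maximum, and they point out the gap between their bound and the examples given by automorphisms.

There are several reasons for looking at such families. A family of $m$ maps without coincidences is a map from $X$ to the configuration space of $m$ ordered points in $Y$, and this is how it appears in [CS]. The union of the graphs is a natural branch locus for constructing surface bundles with non zero signature [CR]. The question is also a special case of the effective de Franchis problem, which asks for the number of all non constant holomorphic maps $X\to Y$ (see [Ta26] for recent bounds).

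A bound of order $gh$ already follows from the homology of $X\times Y$. On surfaces, however, the vanishing of a Lefschetz number is far from enough for removing coincidences, and one could expect the fundamental group to force a much smaller bound. We show that it does not. Let $M(g,h)$ be the largest number of continuous maps $X\to Y$ of positive degree with pairwise disjoint graphs.

\begin{theorem}\label{main}
For all $g,h\ge 2$,
$$2gh-4h^2\log_2(6gh)\ \le\ M(g,h)\ \le\ 2gh+1 .$$
The lower bound is obtained with maps of degree one.
\end{theorem}

Thus $M(g,h)/g\to 2h$ for each fixed $h$, and more generally $M(g,h)\sim 2gh$ as soon as $h\log g=o(g)$. For large $g$ and $h=\lfloor g/(8\log_2 g)\rfloor$ the lower bound is at least $gh$. So there are families of about $g^2/(8\log_2 g)$ maps, where automorphisms give only linearly many.

The upper bound is easy, and the content of the theorem is the construction. It solves the problem asymptotically for continuous maps, and also for pseudo-holomorphic graphs (see the final remark). It does not solve it for holomorphic maps, which is the setting of [CS]. There we only improve the constant.

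\begin{proposition}\label{holo}
If $X$ and $Y$ are Riemann surfaces, then at most $gh$ non constant holomorphic maps $X\to Y$ can have pairwise disjoint graphs.
\end{proposition}

The construction starts from $m$ small perturbations of the identity of $Y$. Outside a disc they have no coincidences, and along its boundary they make $2h-2$ full twists. We undo these twists by adding handles to the source, which amounts to writing a braid as a product of commutators. Writing powers of Dehn twists in this way is a classical method for building surface bundles and their sections [EKKOS], [BKM], and merging commutators under commutation assumptions is also well known [BIP], [BK]. The new point is to separate two costs. The rank of the twisting is paid for with the handles of $Y$, at a price that does not depend on the exponent. The exponent is paid for inside disjoint annuli, for all pairs of points at once.

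Section 2 contains the two upper bounds. In section 3 the construction is reduced to an estimate for one explicit braid. This estimate is proved in section 4.

\section{Graphs and intersection numbers.}

In this section $f_1,\dots,f_m:X\to Y$ are maps of positive degrees $d_1,\dots,d_m$, with pairwise disjoint graphs.

\subsection{Continuous maps.}

\begin{lemma}\label{upper}
We have $m\le 2gh+1$.
\end{lemma}

{\em Proof.} After a small perturbation the maps are smooth. The normal bundle of the graph of $f_a$ is $f_a^*TY$, so this graph has self-intersection $d_a(2-2h)<0$. Distinct graphs have intersection number zero. Hence they span a negative definite subspace of dimension $m$ in $H_2(X\times Y;\mathbb R)$. This space has dimension $4gh+2$ and signature zero. $\square$

\subsection{Holomorphic maps.}

On holomorphic one-forms we use the Hermitian product $\langle\omega,\eta\rangle=\frac i2\int\omega\wedge\bar\eta$. Let $\omega_1,\dots,\omega_h$ be an orthonormal basis on $Y$. The next lemma is the case without coincidences of the holomorphic Lefschetz formula, which Tanabe applied to pairs of maps in [Ta10]. We include a short proof.

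\begin{lemma}\label{trace}
If the maps are holomorphic and $a\neq b$, then
$$\sum_{k=1}^h\langle f_a^*\omega_k,f_b^*\omega_k\rangle=d_a .$$
\end{lemma}

{\em Proof.} Let $\mu$ be an area form of total mass one on $Y$, and denote by superscripts the pull backs to $Y\times Y$ under the two projections. The diagonal $\Delta$ is Poincar\'e dual to the real $(1,1)$-form
$$\Theta=\mu^{(1)}+\mu^{(2)}-\frac i2\sum_k\Big(\omega_k^{(1)}\wedge\bar\omega_k^{(2)}+\omega_k^{(2)}\wedge\bar\omega_k^{(1)}\Big).$$
By the $\partial\bar\partial$-lemma [GH], $\Theta$ is the Chern form of a Hermitian metric on $\mathcal O(\Delta)$. Therefore $\Theta=i\partial\bar\partial u$ outside $\Delta$, for some smooth function $u$.

Let $\eta=(\partial u/\partial z_1)\,dz_1$ be the component of $\partial u$ along the first factor. Then $-i\bar\partial\eta$ is the sum of the terms of $\Theta$ that contain $dz_1$, namely
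$$-i\bar\partial\eta=\mu^{(1)}-\frac i2\sum_k\omega_k^{(1)}\wedge\bar\omega_k^{(2)} .$$
The holomorphic map $(f_a,f_b)$ avoids $\Delta$. The pull back of $\eta$ is thus a smooth $(1,0)$-form on $X$, and on such forms $\bar\partial=d$. Stokes' formula gives the result. $\square$\\

{\em Proof of Proposition \ref{holo}.} Consider the vectors $\xi_a=(f_a^*\omega_1,\dots,f_a^*\omega_h)$. They lie in a Hermitian space of complex dimension $gh$. By Lemma \ref{trace}, $\langle\xi_a,\xi_b\rangle=d_a$ for $a\ne b$, so by Hermitian symmetry all the degrees have a common value $d$. Moreover $\langle\xi_a,\xi_a\rangle=hd$. It follows that
$$\Big\|\sum_a c_a\xi_a\Big\|^2=d\,\Big|\sum_a c_a\Big|^2+d(h-1)\sum_a|c_a|^2$$
for all complex numbers $c_a$. The $\xi_a$ are therefore linearly independent over $\mathbb C$. $\square$

\section{Braids and flat commutators.}

Let $S$ be the surface $Y$ with one point removed. Let $C_m(S)$ be the space of ordered $m$-tuples of distinct points of $S$, with projections $p_1,\dots,p_m$ to $S$. A {\em braid} is an element of $\pi_1(C_m(S))$. Paths are composed from left to right, and $[x,y]=xyx^{-1}y^{-1}$.

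$\bullet$ A pair of braids $(x,y)$ is {\em flat} if, for each $a$, the loops $p_a(x)$ and $p_a(y)$ commute in $\pi_1(S)$. We then call $[x,y]$ a {\em flat commutator}. For instance a pair is flat if no point moves in both $x$ and $y$, or if each point stays in an annulus of its own during both loops.

$\bullet$ The {\em length} $\ell(z)\in\mathbb N\cup\{\infty\}$ is the least number of flat commutators with product $z$. It is subadditive, and it is invariant under inversion and under change of base point. So it only depends on the free homotopy class of $z$.

$\bullet$ The {\em full twist} $\tau_m$ is the loop in which $m$ points of an oriented coordinate disc make one rigid counterclockwise turn.

$\bullet$ The loop $w_n$ in $C_{2n}(S)$ is defined from $n$ disjoint discs, the $j$-th one containing the points $2j-1$ and $2j$. Each pair makes a full twist in its own disc.

The free homotopy classes of $\tau_m$ and $w_n$ do not depend on the choices, since any two labelled systems of the same number of disjoint oriented discs are isotopic.

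\begin{proposition}\label{closing}
If $g\ge h+\ell(\tau_m^{2h-2})$, then there are $m$ maps $X\to Y$ of degree one with pairwise disjoint graphs.
\end{proposition}

{\em Proof.} Take a smooth vector field $W$ on $Y$ with a single zero, necessarily of index $2-2h$, and let $\psi_t$ be its flow. Let $D$ be a small coordinate disc around the zero and $Y'=Y-\mathrm{int}\,D$. For small $\varepsilon>0$ the formula
$$F(y)=\big(\psi_{\varepsilon}(y),\psi_{2\varepsilon}(y),\dots,\psi_{m\varepsilon}(y)\big)$$
defines a map $Y'\to C_m(Y)$. Each of its coordinates is homotopic to the inclusion.

Along $\partial D$ we have $\psi_{a\varepsilon}(y)=y+a\varepsilon W(y)+O(\varepsilon^2)$ in the chart. The error terms, and then the common translation by $y$, are removed by linear homotopies. Since $W$ turns $2-2h$ times along $\partial D$, the loop $F|_{\partial D}$ is freely homotopic to $\tau_m^{2-2h}$.

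Put $r=g-h$. By hypothesis this loop, with either orientation, is a product of $r$ flat commutators, some of them possibly trivial. Hence $F$ extends over a surface of genus $r$ with one boundary component, glued to $Y'$ along $\partial D$, so that the two standard generators of each handle are sent to a flat pair. The resulting closed surface has genus $g$. We orient it like $Y'$ and identify it with $X$. The maps $f_a=p_a\circ F$ have pairwise disjoint graphs.

By flatness, $f_a$ sends the boundary of each new handle to a null homotopic loop. As $Y$ is aspherical, $f_a$ factors up to homotopy through the pinching map $X\to Y\vee T^2\vee\dots\vee T^2$. The induced map on $Y$ is homotopic to the identity on $Y'$, and therefore on all of $Y$. Any map $T^2\to Y$ has degree zero, because $h\ge2$. So $f_a$ has degree one. $\square$\\

The next step replaces the full twist by twists of pairs.

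\begin{lemma}\label{halving}
Let $N\ge1$, $m\ge 2$ and $n=\lceil m/2\rceil$. Then
$$\ell(\tau_m^N)\le\ell(\tau_n^N)+\ell(w_n^N).$$
In addition $\ell(w_n^N)$ is non decreasing in $n$.
\end{lemma}

{\em Proof.} Suppose that each coordinate of a map between configuration spaces of $S$ is homotopic to one of the projections. Such a map sends flat pairs to flat pairs, so it does not increase $\ell$. This applies to the maps that forget points. We obtain the last statement, and we may assume that $m=2n$.

Choose a complete vector field without zeros on the open surface $S$, with flow $\phi_t$. Define $\kappa:C_n(S)\to C_{2n}(S)$ by
$$\kappa(y_1,\dots,y_n)=\big(y_1,\phi_\varepsilon(y_1),\dots,y_n,\phi_\varepsilon(y_n)\big),$$
where $\varepsilon$ is a sufficiently small positive continuous function on $C_n(S)$. By the previous observation $\kappa$ does not increase $\ell$.

Now work in a flow box, identified with a disc in $\mathbb C$ in which $\phi_t(z)=z+t$. Fix distinct points $z_1,\dots,z_n$ in it and a small constant $\varepsilon$, and consider the torus in $C_{2n}(S)$ given by
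$$(\theta,\theta')\longmapsto\big(e^{i\theta}z_j,\ e^{i\theta}z_j+\varepsilon e^{i\theta'}\big)_{1\le j\le n}.$$
Its two coordinate circles represent $\kappa(\tau_n)$ and $w_n$, and its diagonal represents $\tau_{2n}$. Therefore $\tau_{2n}^N=\kappa(\tau_n^N)\,w_n^N$, and the inequality follows. $\square$\\

We shall also use three elementary facts on commutators.

\begin{lemma}\label{algebra}
In any group:\\
(i) If $x_k,y_k$ belong to subgroups $G_k$ that commute with each other, then $\prod_k[x_k,y_k]=[\prod_kx_k,\prod_ky_k]$.\\
(ii) If $x$ commutes with $y'$ and $x'$ commutes with $y$, then
$$[x,y]\,[x',y']=(y'x')\,[x'^{-1}x,\ y'^{-1}y]\,(y'x')^{-1}.$$
(iii) For $N\ge1$, the element $(st)^N$ is the product of $s^Nt^N$ and of $N-1$ commutators of elements of $\langle s,t\rangle$.
\end{lemma}

{\em Proof.} The first statement is clear. For the second, the hypothesis gives
$$[x'^{-1}x,\ y'^{-1}y]=x'^{-1}x\,y'^{-1}y\,x^{-1}x'\,y^{-1}y'=x'^{-1}y'^{-1}[x,y]\,x'y' ,$$
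and we conjugate by $y'x'$. The third follows by induction from
$$s^kt^k\cdot st=s^{k+1}t^{k+1}\cdot t^{-1}[t^{-k},s^{-1}]\,t ,$$
since a conjugate of a commutator is a commutator. $\square$

\section{Construction of the families.}

\subsection{A first attempt.}

It remains to estimate $\ell(w_n^N)$. We take $n=2hr$ with $r\ge 1$, and we begin with $N=1$.

The surface $S$ contains $h$ disjoint {\em handles}, each of them a positively oriented copy of $\mathbb R^2/\mathbb Z^2$ minus the disc of radius $1/8$ around the origin. We put $2r$ pairs of points in each handle, in the same way. Choose $1/4<c_1<\dots<c_{2r}<3/4$, and choose $\delta>0$ so small that the vertical annuli
$$A_j=\{(x,y):|x-c_j|<2\delta\}$$
are disjoint and contained in $\{1/4<x<3/4\}$. The $j$-th pair is
$$v_j=(c_j,c_j),\qquad u_j=(c_j+\delta,c_j+\delta).$$
These $2n$ points form the base configuration. In each handle we define two kinds of braids, in which all the other points stay fixed:

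$\bullet$ $\alpha_j$ moves $u_j$ once around its horizontal circle, to the left,

$\bullet$ $\beta_j$ moves $v_j$ once around its vertical circle, upwards.

Each of these circles contains only one of the $2n$ points. Braids with disjoint supports commute. So the $\alpha_j$ commute with each other, the $\beta_j$ commute with each other, and braids in different handles commute. Let $G_j$ be the group of braids in which only $u_j$ and $v_j$ move, and both stay in $A_j$. The groups $G_j$ also commute with each other.

The following is a form of a standard relation in surface braid groups (see [Bi]). What matters for us is the support of the conjugate.

\begin{lemma}\label{local}
The braid $\beta_j'=\alpha_j\beta_j\alpha_j^{-1}$ belongs to $G_j$. Both $\beta'_j\beta_j^{-1}$ and $\beta_j^{-1}\beta'_j$ are represented by loops in $C_2(A_j)$ that are freely homotopic in $C_2(A_j)$ to the full twist.
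\end{lemma}

{\em Proof.} Write $\alpha_j=\sigma\rho$, where $\sigma$ moves $u_j$ from $x=c_j+\delta$ to $x=c_j-\delta$ and $\rho$ is the rest of the turn. During $\rho$ the point $u_j$ does not meet the vertical circle of $v_j$. Hence $\rho\beta_j\rho^{-1}$ is homotopic to the loop $\tilde\beta$ in which $v_j$ goes around its circle while $u_j$ waits at $x=c_j-\delta$. Thus $\beta'_j=\sigma\tilde\beta\sigma^{-1}$, which is a loop in $C_2(A_j)$.

By an increasing change of the coordinate $x$, identify $A_j$ with the group $C=\mathbb R\times\mathbb R/\mathbb Z$, so that $c_j$ and $c_j\pm\delta$ become $0$ and $\pm1$. The map $(u,v)\mapsto(u,v-u)$ is a homeomorphism from $C_2(A_j)$ to $C\times(C-\{0\})$. Along $\sigma\tilde\beta\sigma^{-1}\beta_j^{-1}$ the point $u$ describes a null homotopic loop. The difference $v-u$ describes a loop whose lift to $\mathbb R^2$ is the counterclockwise boundary of the rectangle $[-1,1]\times[-\delta,1-\delta]$. This rectangle contains exactly one lift of $0$. So, up to free homotopy, $v$ turns once counterclockwise around $u$, which is the full twist. Finally $\beta_j^{-1}\beta'_j$ is conjugate to $\beta'_j\beta_j^{-1}$ by $\beta_j$. $\square$\\

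By this lemma the twist of one pair is the flat commutator $[\alpha_j,\beta_j]$. Using all the handles at the same time, Lemma \ref{algebra} (i) gives $\ell(w_n)\le n/h$. But Proposition \ref{closing} requires the exponent $N=2h-2$, and repeating this expression $N$ times costs about $2n$ commutators. The factor $h$ is lost, and the families obtained in this way have only $O(g)$ elements.

\subsection{Families of size close to $2gh$.}

The remedy is to put the exponent inside the commutator. The braid $[\alpha_j,\beta_j^N]$ is not a power of the twist, but it is supported in $A_j$. Since the annuli are disjoint, all the errors can be corrected together.

\begin{proposition}\label{pairs}
For all $n,N\ge1$ we have $\ \ell(w_n^N)\le\lceil n/2h\rceil+N-1$.
\end{proposition}

{\em Proof.} By the monotonicity in Lemma \ref{halving} we may assume that $n=2hr$, and we use the configuration above. In each handle define elements of $G_j$ by
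$$(s_j,t_j)=(\beta'_j,\beta_j^{-1})\ \text{ for odd } j,\qquad (s_j,t_j)=(\beta_j^{-1},\beta'_j)\ \text{ for even } j .$$
Let $s$ be the product of the $s_j$, and $t$ the product of the $t_j$, over all indices and all handles.

The braid $st$ is the product of the $s_jt_j$. By Lemma \ref{local}, applied in each annulus, it is freely homotopic to $w_n$. Every element of $\langle s,t\rangle$ keeps each point in its own annulus, so every pair of elements of this group is flat. Lemma \ref{algebra} (iii) then gives
$$\ell(w_n^N)=\ell\big((st)^N\big)\le\ell(s^Nt^N)+N-1 .$$

We now show that $\ell(s^Nt^N)\le r$. The braid $s^Nt^N$ is the product of the commuting braids $E_j=s_j^Nt_j^N\in G_j$, and
$$E_j=[\alpha_j,\beta_j^N]\ \text{ for odd } j,\qquad E_j=[\beta_j^{-N},\alpha_j]\ \text{ for even } j .$$
Fix an odd index $j$ and let $k=j+1$. In each handle $\alpha_j$ commutes with $\alpha_k$, and $\beta_k^{-N}$ commutes with $\beta_j^N$. By Lemma \ref{algebra} (ii), $E_jE_k$ is conjugate, by a braid supported in this handle, to
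$$[\,\beta_k^{N}\alpha_j\,,\ \alpha_k^{-1}\beta_j^N\,].$$
The first entry moves only $v_k$ and $u_j$, and the second only $u_k$ and $v_j$. So $E_jE_k$ is the commutator of a flat pair supported in the handle.

By Lemma \ref{algebra} (i), the product of the braids $E_jE_k$ over the $h$ handles is again one commutator. It is flat, because each point is moved only by the factors from its own handle. There are $r$ odd indices $j$, hence $\ell(s^Nt^N)\le r$. $\square$

\begin{proposition}\label{twist}
For all $m,N\ge1$ we have $\ \ell(\tau_m^N)\le \dfrac m{2h}+N\lceil\log_2m\rceil$.
\end{proposition}

{\em Proof.} Let $K=\lceil\log_2m\rceil$ and $n_k=\lceil m/2^k\rceil$. Then $n_0=m$, $n_k=\lceil n_{k-1}/2\rceil$ and $n_K=1$, and $\tau_1$ is trivial. We apply Lemma \ref{halving} $K$ times, together with Proposition \ref{pairs}. Since $\lceil n_k/2h\rceil=\lceil m/(2^{k+1}h)\rceil$, we obtain
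$$\ell(\tau_m^N)\le\sum_{k=1}^K\Big(\Big\lceil\frac{m}{2^{k+1}h}\Big\rceil+N-1\Big)\le\frac m{2h}+NK .\qquad\square$$

{\em Proof of Theorem \ref{main}.} The upper bound is Lemma \ref{upper}. For the lower bound put
$$L=\lceil\log_2(2gh)\rceil,\qquad m=2h\big(g-h-(2h-2)L\big).$$
As $2^{5/2}<6$, we have
$$m\ge 2gh-4h^2\big(\log_2(2gh)+\tfrac32\big)\ge2gh-4h^2\log_2(6gh).$$
If $m\le0$ there is nothing to prove. Otherwise $1\le m\le 2gh$, and Proposition \ref{twist} with $N=2h-2$ gives
$$\ell(\tau_m^{2h-2})\le\frac m{2h}+(2h-2)L=g-h .$$
By Proposition \ref{closing} there are $m$ maps $X\to Y$ of degree one with pairwise disjoint graphs. $\square$\\

{\em Remark.} These graphs can be made pseudo-holomorphic. Fix complex structures and area forms $\mu_X,\mu_Y$ on the two surfaces, and make the maps smooth. Since the graphs are disjoint, there is a plane field on $X\times Y$ that is transverse to the fibres $\{x\}\times Y$ and tangent to all the graphs. Let $J$ be the complex structure of $Y$ on the fibres, and the lift of that of $X$ on this plane field. Then the graphs and the projection to $X$ are $J$-holomorphic, and $J$ is tamed by $\lambda\mu_X+\mu_Y$ for large $\lambda$.

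For the product complex structure, Proposition \ref{holo} shows that asymptotically at most half as many graphs are possible. We do not know whether holomorphic families satisfy a bound $Cg$ with $C$ independent of $h$. By Theorem \ref{main}, such a bound cannot follow from the topology of the graphs alone.

\bigskip

{\Large{\bf References}}

\medskip

[BK] R.\.I.Baykur, M.Korkmaz. {\em Geography of surface bundles over surfaces.} Preprint (2023).

[BKM] R.\.I.Baykur, M.Korkmaz, N.Monden. {\em Sections of surface bundles and Lefschetz fibrations.} Trans. A.M.S. 365 (2013), 5999--6016.

[Bi] J.Birman. {\em On braid groups.} Comm. Pure Appl. Math. 22 (1969), 41--72.

[BIP] D.Burago, S.Ivanov, L.Polterovich. {\em Conjugation-invariant norms on groups of geometric origin.} Adv. Stud. Pure Math. 52 (2008), 221--250.

[CR] F.Catanese, S.Rollenske. {\em Double Kodaira fibrations.} J. Reine Angew. Math. 628 (2009), 205--233.

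[CS] L.Chen, N.Salter. {\em Holomorphic maps between configuration spaces of Riemann surfaces.} arXiv:2301.08333.

[EKKOS] H.Endo, M.Korkmaz, D.Kotschick, B.Ozbagci, A.Stipsicz. {\em Commutators, Lefschetz fibrations and the signatures of surface bundles.} Topology 41 (2002), 961--977.

[GH] P.Griffiths, J.Harris. {\em Principles of algebraic geometry.} Wiley (1978).

[Ta10] M.Tanabe. {\em Morphisms of closed Riemann surfaces and Lefschetz trace formula.} Proc. A.M.S. 138 (2010), 1295--1303.

[Ta26] M.Tanabe. {\em Improved bounds on the number of holomorphic maps between compact Riemann surfaces.} arXiv:2605.21137.

\end{document}
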